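\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Lin}{\mathbb{L}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}

\title[Tropical Dolbeault cohomology via graph embeddings]{Tropical Dolbeault cohomology with compact support via graph embeddings}
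\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jell's theorem that the compactly supported tropical Dolbeault cohomology of a Berkovich analytification is the direct limit of that of its extended tropicalizations. The toric embeddings required for this are written down as graphs of Laurent polynomials. They replace both W{\l}odarczyk's embedding algorithm and the comparison of several auxiliary sheaves of forms. The variety need not be normal or quasi-projective.
\end{abstract}

\maketitle

\section{Introduction}

Chambert-Loir and Ducros \cite{CLD} used Lagerberg's superforms \cite{Lagerberg} to equip Berkovich spaces with a double complex $(\AS^{\bullet,\bullet},d',d'')$ of sheaves of real differential forms. Such a form is described by local analytic maps to tori. For an algebraic variety $X$ there are also global objects at hand: each closed embedding $\varphi$ of $X$ into a toric variety has an extended tropicalization $\Trop_\varphi(X)$ in the sense of Kajiwara and Payne \cite{Kajiwara,Payne}, and superforms on it pull back to $\Xan$.

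Let $K$ be a complete non-archimedean field, and write $\HH^{p,q}_c$ for the $d''$-cohomology of compactly supported forms. Our aim is a simple proof of the following result, which for normal $X$ is due to Jell \cite[Theorem 1.1]{Jell}.

\begin{thm}[Proposition \ref{prop admissible} and Theorem \ref{thm limit}] \label{thm main}
Let $X$ be a variety over $K$ that has a closed embedding into some toric variety. For all $p$ and $q$, pullback of forms induces an isomorphism
\begin{align*}
\varinjlim_{\varphi \colon X \to Y_\Sigma} \HH^{p,q}_c(\Trop_\varphi(X)) \xrightarrow{\ \sim\ } \HH^{p,q}_c(\Xan),
\end{align*}
with $\varphi$ ranging over all closed embeddings of $X$ into toric varieties.
\end{thm}

We also recover the version for an arbitrary admissible global family of embeddings \cite[Theorem 5.9]{Jell}, see Remark \ref{rem comparison}.

The difficulty is to turn the locally defined functions that describe a form into monomials for an embedding of \emph{all} of $X$. In \cite{Jell} this is done by an embedding theorem of Foster, Gross and Payne \cite[Theorem 4.2]{FGP}, whose proof runs W{\l}odarczyk's ten-step algorithm \cite{Wlod} with prescribed initial choices. A formalism of final and cofinal families then links the sheaves of forms built from global toric, local toric, affine and analytic charts. The algorithm can be avoided for quasi-projective $X$ by means of ample line bundles \cite[Lemma 4.3]{Payne}. K\"uronya, Souza and Ulirsch \cite{KSU} avoid it in the topological limit theorem for divisorial schemes, but they have to admit locally closed embeddings into non-separated toric prevarieties.

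Like \cite{FGP}, we re-embed the ambient toric variety. We do so by a formula. Given finitely many Laurent polynomials, add one coordinate for each, and lift every ray of the fan to the height given by minus their pole orders. The graph of the polynomials then extends to a closed embedding (Lemma \ref{lem graph}). Over a chart $U_\sigma$ where the polynomials are regular, this is the ordinary graph in $U_\sigma \times \A^r$. One can therefore read off directly that every form of Chambert-Loir and Ducros locally comes from such an embedding, and no other sheaf on $\Xan$ enters the proof. It also follows that the limit may be indexed by the finite sets of Laurent polynomials on one fixed torus.

For Cartier pole divisors our fan is the classical fan of a sum of line bundles \cite[Section 7.3]{CLS}. The point is that no Cartier condition is needed. Passing to graphs is also the idea behind Mikhalkin's tropical modifications, surveyed in \cite{Kalinin}. The remaining ideas are known, and we include their proofs. The injectivity of pullback goes back to \cite[Lemme 3.2.2]{CLD}, the replacement of analytic units by algebraic ones appears in \cite[Section 7]{Gubler} and \cite[Theorem 6.4]{Jell}, and the final gluing is that of \cite[Theorems 5.6 and 5.7]{Jell}. Apart from foundational material, we quote only that tropicalization maps are proper and have polyhedral images.

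Section \ref{sec toric} constructs the embeddings. Section \ref{sec forms} recalls forms and defines their pullback. The theorem is proved in Section \ref{sec cohomology}.

\section*{Notations and conventions}

The absolute value of $K$ may be trivial, and $K$ need not be algebraically closed. Varieties are integral, separated and of finite type over $K$. We put $\T = \R \cup \{-\infty\}$. A polytope is a compact convex polyhedron $P$, and $\Lin(P)$ is the vector space spanned by the differences of its points. For a tuple $f = (f_1,\dots,f_r)$ of functions we write $\log|f| = (\log|f_1|,\dots,\log|f_r|)$.

\section{Toric varieties and graph embeddings} \label{sec toric}

In this section, $N$ is a lattice with dual $M$, and $\Sigma$ is a rational fan in $N_\R$.

\subsection{Tropicalization}

For $\sigma \in \Sigma$ let $S_\sigma = \sigma^\vee \cap M$. The toric variety $Y_\Sigma$ is covered by the open sets $U_\sigma = \Spec K[S_\sigma]$. Its tropicalization is the Hausdorff space $N_\Sigma$ covered by the open sets $N_\sigma = \Hom(S_\sigma,\T)$. Each $N_\sigma$ is the disjoint union of the strata $N(\tau) = N_\R/\langle \tau \rangle_\R$ for the faces $\tau$ of $\sigma$. The tropicalization map $Y_\Sigma^{\an} \to N_\Sigma$ sends $y \in U_\sigma^{\an}$ to $m \mapsto \log|\chi^m(y)|$, and the preimage of $N_\sigma$ is $U_\sigma^{\an}$.

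For a closed embedding $\varphi \colon X \to Y_\Sigma$, let $\Trop_\varphi(X)$ be the image of $\Xan$ in $N_\Sigma$. We use two standard facts.
\begin{enumerate}
\item[(T1)] The surjection $\trop_\varphi \colon \Xan \to \Trop_\varphi(X)$ is continuous, and preimages of compact sets are compact \cite[Lemma 2.1]{Payne}, \cite[Section 2]{FGP}.
\item[(T2)] $\Trop_\varphi(X)$ meets each stratum in a finite union of polyhedra. This is \cite[Theorem A]{BG}, applied in each torus orbit.
\end{enumerate}

\begin{defn}
A closed embedding $\varphi' \colon X \to Y_{\Sigma'}$ \emph{refines} $\varphi$ if $\varphi = \psi \circ \varphi'$, where $\psi$ is a toric morphism followed by a translation by a $K$-point of the torus.
\end{defn}

In this case $\trop_\varphi = \Trop(\psi) \circ \trop_{\varphi'}$. Two closed embeddings are both refined by their product, so refinement is a directed preorder.

\subsection{Graphs of Laurent polynomials}

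\begin{defn}
Let $\rho$ be a ray of $\Sigma$ with primitive generator $v_\rho$. For a Laurent polynomial $g = \sum c_m \chi^m \in K[M]$ put
\begin{align*}
n_\rho(g) = \min \bigl( \{0\} \cup \{ \langle m, v_\rho \rangle \mid c_m \neq 0 \} \bigr).
\end{align*}
Let $G \subset K[M]$ be finite. For $\sigma \in \Sigma$, let $\sigma_G \subset N_\R \times \R^G$ be the cone generated by the orthant $\{0\} \times \R_{\geq 0}^G$ and the vectors
\begin{align*}
\bigl( v_\rho, (n_\rho(g))_{g \in G} \bigr), \qquad \rho \text{ a ray of } \sigma.
\end{align*}
We write $t_g$ for the character given by the $g$-th coordinate of $N \times \Z^G$.
\end{defn}

\begin{lem} \label{lem graph}
The cones $\sigma_G$ and their faces form a fan $\Sigma_G$. The substitution $t_g \mapsto g$ defines a closed embedding $s_G \colon Y_\Sigma \to Y_{\Sigma_G}$ with $s_G^{-1}(U_{\sigma_G}) = U_\sigma$ for all $\sigma \in \Sigma$. If $G \subset K[S_\sigma]$, then $U_{\sigma_G} = U_\sigma \times \A^G$, and $s_G(y) = (y, (g(y))_{g \in G})$ on $U_\sigma$.
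\end{lem}

\begin{proof}
The projection $\pr$ to $N_\R$ maps $\sigma_G$ onto $\sigma$. Let $\tau = \sigma \cap m^\perp$, with $m \in S_\sigma$, be a face of $\sigma$. The linear form $m \circ \pr$ is non-negative on the generators of $\sigma_G$, and those on which it vanishes are the generators of $\tau_G$. Hence
\begin{align*}
\tau_G = \sigma_G \cap \pr^{-1}(\tau), \text{ and this is a face of } \sigma_G.
\end{align*}
For $\tau = \{0\}$ this says that the orthant is a face of $\sigma_G$, so $\sigma_G$ contains no line. For $\tau = \sigma \cap \sigma'$ it says that $\sigma_G \cap \sigma'_G = \tau_G$ is a face of both cones. Thus $\Sigma_G$ is a fan, and $\pr$ induces a toric morphism $Y_{\Sigma_G} \to Y_\Sigma$ that maps $U_{\sigma_G}$ to $U_\sigma$.

The ring $K[S_{\sigma_G}]$ is spanned by the monomials $\chi^m \prod_g t_g^{k_g}$ with all $k_g \geq 0$ and
\begin{align} \label{eq dual cone}
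\langle m, v_\rho \rangle + \sum_{g \in G} k_g \, n_\rho(g) \geq 0 \quad \text{for every ray } \rho \text{ of } \sigma.
\end{align}
If $\chi^{m'}$ occurs in $\chi^m \prod_g g^{k_g}$, then $\langle m', v_\rho \rangle$ is at least the left hand side of \eqref{eq dual cone}, so $m' \in S_\sigma$. The substitution therefore maps $K[S_{\sigma_G}]$ to $K[S_\sigma]$, and it is the identity on $K[S_\sigma]$. As it does not depend on $\sigma$, the resulting morphisms $U_\sigma \to U_{\sigma_G}$ glue to a section $s_G$ of $Y_{\Sigma_G} \to Y_\Sigma$. In particular $s_G^{-1}(U_{\sigma_G}) = U_\sigma$. A section of a separated morphism is a closed embedding.

If $G \subset K[S_\sigma]$, then $n_\rho(g) = 0$ for all rays $\rho$ of $\sigma$, so $\sigma_G = \sigma \times \R^G_{\geq 0}$.
\end{proof}

\begin{defn}
The \emph{graph embeddings} of a closed embedding $\varphi \colon X \to Y_\Sigma$ are the closed embeddings $\varphi_G = s_G \circ \varphi$, for $G \subset K[M]$ finite.
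\end{defn}

For $G \subset G'$, forgetting coordinates maps $\sigma_{G'}$ onto $\sigma_G$, so $\varphi_{G'}$ refines $\varphi_G$.

\begin{ex}
Take $Y_\Sigma = \mathbb{P}^1$ with coordinate $z$, and $G = \{z-1\}$. The maximal cones of $\Sigma_G$ are spanned by $(1,0),(0,1)$ and by $(-1,-1),(0,1)$. So $s_G$ embeds $\mathbb{P}^1$ as a line in $\mathbb{P}^2$ minus a torus fixed point.
\end{ex}

\section{Differential forms and their pullback} \label{sec forms}

In this section, $\varphi \colon X \to Y_\Sigma$ is a closed embedding of a variety $X$.

\subsection{Superforms on tropicalizations}

A $(p,q)$-superform on $\R^r$ is an element $\gamma$ of $C^\infty(\R^r) \otimes \Lambda^p (\R^r)^* \otimes \Lambda^q (\R^r)^*$. It \emph{vanishes on a polytope} $P$ if $\gamma(\xi)$ restricts to zero on $\Lin(P)$ for all $\xi \in P$. It \emph{vanishes on a subset} of $\R^r$ if it vanishes on every polytope in that subset.

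\begin{lem} \label{lem vanishing}
Let $S$ be a union of countably many polytopes $P_i$.
\begin{enumerate}
\item A superform that vanishes on all $P_i$ vanishes on $S$.
\item For an affine map $F$, the form $F^*\gamma$ vanishes on $S$ if and only if $\gamma$ vanishes on $F(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P \subset S$ be a polytope. By Baire's theorem, the interiors in $P$ of the sets $P \cap P_i$ have dense union. When such an interior is non-empty, $\Lin(P) \subset \Lin(P_i)$. So (1) follows by continuity. It reduces (2) to the case of one polytope $P$, where the linear part of $F$ maps $\Lin(P)$ onto $\Lin(F(P))$.
\end{proof}

A tuple $u = (u_1,\dots,u_r)$ in $\sigma^\perp \cap M$ defines by evaluation a continuous map $\ell_u \colon N_\sigma \to \R^r$, which is linear on each stratum.

\begin{defn}
A \emph{superform} on an open subset of $N_\Sigma$ is a family of superforms on its strata that is locally equal to some $\ell_u^*\gamma$. The sheaf $\AS^{p,q}$ on $\Trop_\varphi(X)$ is the restriction of the sheaf of $(p,q)$-superforms, modulo those that vanish on $\Trop_\varphi(X)$ in each stratum.
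\end{defn}

This is the definition of \cite{JSS} and \cite[Section 3]{Jell}. Indeed, near a point of $N(\tau)$ every $\ell_u$ factors through the projection $N_\tau \to N(\tau)$, and it is this projection if $u$ is a basis of $\tau^\perp \cap M$.

\subsection{Forms on the analytification}

We write $\AS^{p,q}$ also for the sheaf of Chambert-Loir and Ducros on $\Xan$ \cite[Section 3.1]{CLD}. A chart on an open set $V$ consists of a tuple $f$ of invertible analytic functions and a finite union of polytopes containing $\log|f|(V)$. One takes the direct limit of the spaces of superforms on these unions, along monomial maps between charts, and sheafifies. We need the following properties.
\begin{enumerate}
\item[(A1)] A tuple $f$ of $r$ invertible analytic functions on $V$ gives a linear map $f^* \colon \AS^{p,q}(\R^r) \to \AS^{p,q}(V)$ that commutes with $d'$, $d''$ and restriction. Every form is locally some $f^*\gamma$.
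\item[(A2)] If $f_i = c_i \prod_j h_j^{k_{ij}}$ with $c_i \in K^*$, $k_{ij} \in \Z$ and invertible $h_j$, then $f^*\gamma = h^*F^*\gamma$, where $F(\xi)_i = \log|c_i| + \sum_j k_{ij}\xi_j$.
\item[(A3)] For a compact analytic domain $W \subset V$, the set $\log|f|(W)$ is a finite union of polytopes \cite[Th\'eor\`eme 3.2]{Ducros}. We have $f^*\gamma = 0$ if and only if every point of $V$ has such a neighborhood $W$ with $\gamma$ vanishing on $\log|f|(W)$.
\end{enumerate}
Apart from the cited theorem, these restate the construction. For the criterion in (A3), note that $f^*\gamma$ is zero near a point exactly when, for some $h$ as in (A2) and some small $W$, the form $F^*\gamma$ vanishes on $\log|h|(W)$. By Lemma \ref{lem vanishing} this means that $\gamma$ vanishes on $\log|f|(W)$.

\begin{prop} \label{prop pullback}
The rule $\ell_u^*\gamma \mapsto (\varphi^*\chi^u)^*\gamma$ defines injective maps
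\begin{align*}
\trop_\varphi^* \colon \AS^{p,q}(\Omega) \to \AS^{p,q}(\trop_\varphi^{-1}(\Omega)), \qquad \Omega \subset \Trop_\varphi(X) \text{ open}.
\end{align*}
They commute with $d'$, $d''$, restriction and refinement, and they preserve compactness of supports.
\end{prop}

\begin{proof}
Suppose first that $\Omega \subset N_\sigma$, and let $u$ be a tuple in $\sigma^\perp \cap M$. Put $V = \trop_\varphi^{-1}(\Omega)$ and $f = \varphi^*\chi^u$, so that $\log|f|(V) = \ell_u(\Omega)$. We claim that
\begin{align} \label{eq zero}
\ell_u^*\gamma = 0 \text{ on } \Omega
\iff \gamma \text{ vanishes on } \ell_u(\Omega)
\iff f^*\gamma = 0 \text{ on } V.
\end{align}
By (T2), $\Omega$ is a countable union of polytopes, each in one stratum. So Lemma \ref{lem vanishing} gives the first equivalence. By (T1), $V$ is then a countable union of compact sets, so countably many of the neighborhoods in (A3) suffice to cover it. Now (A3) and Lemma \ref{lem vanishing}(1) give the second equivalence.

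Any two expressions $\ell_u^*\gamma$ and $\ell_{u'}^*\gamma'$ can be rewritten, where both are defined, in terms of the single tuple $(u,u')$. By (A2) this does not change their proposed images. Hence \eqref{eq zero} shows that the rule is well defined, linear and injective locally, and so it defines an injective morphism of sheaves.

It commutes with $d'$ and $d''$ by (A1). It commutes with refinement by (A2), because $\psi$ pulls characters back to constant multiples of characters. The claim on supports follows from (T1).
\end{proof}

By injectivity, the pullback of superforms from $\Trop_\varphi(X)$ to a refinement does not depend on the choice of $\psi$.

\section{Tropical Dolbeault cohomology} \label{sec cohomology}

In this section, a \emph{directed family} is a non-empty family of closed embeddings of $X$ into toric varieties, with a directed preorder in which $\varphi' \geq \varphi$ implies that $\varphi'$ refines $\varphi$.

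\subsection{Admissible families}

\begin{defn} \label{defn admissible}
A directed family $\Scal$ is \emph{admissible} if for every form $\alpha$ on an open neighborhood $V$ of a point $x \in \Xan$ there are $\varphi \in \Scal$ and a superform $\beta$ on an open set $\Omega \subset \Trop_\varphi(X)$ such that $x \in \trop_\varphi^{-1}(\Omega) \subset V$ and $\alpha = \trop_\varphi^*\beta$ on $\trop_\varphi^{-1}(\Omega)$.
\end{defn}

\begin{prop} \label{prop admissible}
The graph embeddings of any closed embedding $\varphi \colon X \to Y_\Sigma$ form an admissible family.
\end{prop}

\begin{proof}
Let $\alpha$, $V$ and $x$ be given. Choose $\sigma$ with $x \in U^{\an}$, where $U = \varphi^{-1}(U_\sigma)$. We regard elements of $K[S_\sigma]$ as functions on $U$, and every regular function on $U$ arises in this way. By (A1) we may assume that $V \subset U^{\an}$ and $\alpha = f^*\gamma$ with $f = (f_1,\dots,f_r)$.

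Quotients of regular functions are dense in the completed residue field $\mathcal{H}(x)$. So there are $a_i, b_i \in K[S_\sigma]$ with
\begin{align*}
|b_i f_i - a_i| < |b_i f_i|
\end{align*}
at $x$, and after shrinking $V$ this holds on all of $V$. Then $a_i$ and $b_i$ are invertible on $V$, and $\log|f| = \delta(\log|a|,\log|b|)$, where $\delta(\xi',\xi'') = \xi' - \xi''$. Thus $\log|(f,a,b)|$ maps $V$ into the subspace $\xi = \xi' - \xi''$ of $\R^{3r}$, on which the pullbacks of $\gamma$ along $\xi$ and along $\xi' - \xi''$ agree. By (A2) and (A3),
\begin{align} \label{eq algebraic}
\alpha = (a,b)^*\delta^*\gamma.
\end{align}

By the definition of the topology of $U^{\an}$, there are a finite set $G \subset K[S_\sigma]$ and an open set $O \subset \T^G$ such that
\begin{align*}
x \in V' := \{ y \in U^{\an} \mid (\log|g(y)|)_{g \in G} \in O \} \subset V.
\end{align*}
We may assume that $G$ contains all $a_i$ and $b_i$, and that the corresponding coordinates are finite on $O$. By Lemma \ref{lem graph}, $N_\sigma \times O$ is open in $N_{\Sigma_G}$, and its preimage under $\trop_{\varphi_G}$ is exactly $V'$.

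Let $u$ be the tuple of exponents of the characters $t_{a_1},\dots,t_{a_r},t_{b_1},\dots,t_{b_r}$. They are finite on $N_\sigma \times O$, so this set lies in $N_\tau$ for the face $\tau = \sigma_G \cap u^\perp$, and $\beta = \ell_u^*\delta^*\gamma$ is a superform on it. Since $\varphi_G^*\chi^u = (a,b)$, equation \eqref{eq algebraic} says that $\trop_{\varphi_G}^*\beta = \alpha$ on $V'$.
\end{proof}

\subsection{Cohomology with compact support}

\begin{thm} \label{thm limit}
For every admissible family $\Scal$, pullback induces isomorphisms
\begin{align*}
\varinjlim_{\varphi \in \Scal} \AS^{p,q}_c(\Trop_\varphi(X)) \cong \AS^{p,q}_c(\Xan)
\quad \text{and} \quad
\varinjlim_{\varphi \in \Scal} \HH^{p,q}_c(\Trop_\varphi(X)) \cong \HH^{p,q}_c(\Xan).
\end{align*}
\end{thm}

\begin{proof}
The first map is injective by Proposition \ref{prop pullback}. Let $\alpha \in \AS^{p,q}_c(\Xan)$. Cover $\supp \alpha$ by finitely many sets $\trop_{\varphi_j}^{-1}(\Omega_j)$, $1 \leq j \leq k$, on which $\alpha = \trop_{\varphi_j}^*\beta_j$. After pulling the $\Omega_j$ and $\beta_j$ back to a common refinement in $\Scal$, we may assume that all $\varphi_j$ equal one embedding $\varphi$.

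Let $\Omega_0 \subset \Trop_\varphi(X)$ be the complement of the compact set $\trop_\varphi(\supp \alpha)$, and put $\beta_0 = 0$. The open sets $\Omega_0,\dots,\Omega_k$ cover $\Trop_\varphi(X)$, and each $\beta_j$ pulls back to the restriction of $\alpha$. By Proposition \ref{prop pullback} the $\beta_j$ agree on overlaps. They glue to a superform $\beta$ with $\trop_\varphi^*\beta = \alpha$, whose support is compact because $\beta$ is zero on $\Omega_0$.

This proves the first isomorphism. It commutes with $d''$, and directed limits are exact, so the second one follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The family of all closed embeddings is directed and contains the graph embeddings of one of its members. It is admissible by Proposition \ref{prop admissible}, so Theorem \ref{thm limit} applies.
\end{proof}

\begin{rem} \label{rem comparison}
We explain why Theorem \ref{thm limit} contains \cite[Theorem 5.9]{Jell}. In that paper a sheaf $\AS_\Scal$ is attached to each fine enough family $\Scal$ of toric embeddings of Zariski open subsets of $X$. It is glued from superforms on charts, identified when they agree on common subcharts. Admissibility there means $\AS_\Scal = \AS_{\mathcal{T}}$, where $\mathcal{T}$ is the family of all such embeddings.

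Proposition \ref{prop pullback}, applied to open subsets of $X$, identifies $\AS_\Scal$ with the subsheaf of $\AS$ of forms that are locally pulled back along members of $\Scal$. Proposition \ref{prop admissible} then gives $\AS_{\mathcal{T}} = \AS$, so the cohomology groups of \cite{Jell} are the ones used here. If all members of $\Scal$ are defined on the whole of $X$, then $\Scal$ is directed, because any two charts $(\Xan,\varphi_1)$ and $(\Xan,\varphi_2)$ have a common subchart. Hence every admissible global family in the sense of \cite{Jell} satisfies Definition \ref{defn admissible}.
\end{rem}

\begin{thebibliography}{CLS11}

\bibitem[BG84]{BG}
R.~Bieri and J.~R.~J.~Groves.
The geometry of the set of characters induced by valuations.
\emph{J. Reine Angew. Math.} 347 (1984), 168--195.

\bibitem[CLD12]{CLD}
A.~Chambert-Loir and A.~Ducros.
Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich.
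arXiv:1204.6277. Numbering refers to the first version (2012).

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck.
\emph{Toric varieties}.
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Duc12]{Ducros}
A.~Ducros.
Espaces de Berkovich, polytopes, squelettes et mod\`eles.
\emph{Confluentes Math.} 4 (2012), no.~4.

\bibitem[FGP14]{FGP}
T.~Foster, P.~Gross and S.~Payne.
Limits of tropicalizations.
\emph{Israel J. Math.} 201 (2014), 835--846.

\bibitem[Gub16]{Gubler}
W.~Gubler.
Forms and currents on the analytification of an algebraic variety (after Chambert-Loir and Ducros).
In \emph{Nonarchimedean and tropical geometry}, Springer, 2016, 1--30.

\bibitem[Jel19]{Jell}
P.~Jell.
Tropical cohomology with integral coefficients for analytic spaces.
arXiv:1909.12633.

\bibitem[JSS19]{JSS}
P.~Jell, K.~Shaw and J.~Smacka.
Superforms, tropical cohomology, and Poincar\'e duality.
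\emph{Adv. Geom.} 19 (2019), 101--130.

\bibitem[Kaj08]{Kajiwara}
T.~Kajiwara.
Tropical toric geometry.
In \emph{Toric topology}, Contemp. Math. 460, Amer. Math. Soc., 2008, 197--207.

\bibitem[Kal15]{Kalinin}
N.~Kalinin.
A guide to tropical modifications.
arXiv:1509.03443.

\bibitem[KSU21]{KSU}
A.~K\"uronya, P.~Souza and M.~Ulirsch.
Tropicalization of toric prevarieties.
arXiv:2107.03139.

\bibitem[Lag12]{Lagerberg}
A.~Lagerberg.
Super currents and tropical geometry.
\emph{Math. Z.} 270 (2012), 1011--1050.

\bibitem[Pay09]{Payne}
S.~Payne.
Analytification is the limit of all tropicalizations.
\emph{Math. Res. Lett.} 16 (2009), 543--556.

\bibitem[W{\l}o93]{Wlod}
J.~W{\l}odarczyk.
Embeddings in toric varieties and prevarieties.
\emph{J. Algebraic Geom.} 2 (1993), 705--726.

\end{thebibliography}

\end{document}
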